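\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PX}{\mathbf{P}_X}
\newcommand{\EX}{\mathbf{E}_X}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}

\title{On the class groups of the division fields of\\ almost all elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

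\begin{abstract}
Let $p$ be an odd prime. Ray and Weston asked how often the Galois module $E[p]$ is a quotient of the ideal class group of $\Q(E[p])$ as $E$ runs over the elliptic curves over $\Q$. They obtained a positive lower density under conjectures on Tate--Shafarevich groups. We prove unconditionally that the density is one. The same holds for every power of $E[p^n]$ over $\Q(E[p^n])$, and for every power of an irreducible $\F_p$-representation of $\GL_2(\F_p)$ of dimension less than $p$. For $p=3$ and $5$ we show that the multiplicity of $E[p^n]$ obeys an Erd\H{o}s--Kac law.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$. For an elliptic curve $E$ over $\Q$ and $n\ge1$, we write $K_n:=\Q(E[p^n])$ and $G_n:=\Gal(K_n/\Q)$. The ideal class group $\Cl(K_n)$ is a $G_n$-module. As for cyclotomic fields, one would like to know which modules occur as its quotients, and the first candidate is $E[p^n]$ itself.

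The known sufficient conditions come from rational points or from Tate--Shafarevich groups. Sairaiji and Yamauchi \cite{SY} obtained unramified extensions of $K_n$ by dividing points of $E(\Q)$, and used Tate curves to control the inertia groups. Their results were extended by Hiranouchi \cite{Hi} and Garnek \cite{Ga}. Prasad and Shekhar \cite{PS} proved, under local hypotheses, that $E[p]$ is a quotient of $\Cl(K_1)$ when the $p$-Selmer group $\Sel_p(E)$ has dimension at least two. Dainobu \cite{Da} treated symmetric powers of $E[p]$ by means of Bloch--Kato's Tate--Shafarevich groups.

Ray and Weston \cite{RW} asked for the proportion of curves $E$ for which $E[p]$ is a quotient of $\Cl(K_1)$. Assuming the finiteness of the $p$-primary parts of Tate--Shafarevich groups and Delaunay's heuristics for them, they obtained a lower density of order $1/p$. In this article we determine the proportion without any hypothesis: it is $100\%$. Moreover, the multiplicity tends to infinity for almost all $E$.

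We need some notation for the statements. Every elliptic curve over $\Q$ has a unique equation
$$
y^2=x^3+Ax+B\qquad(A,B\in\Z)
$$
such that no prime $q$ satisfies both $q^4\mid A$ and $q^6\mid B$. Let $\cE(X)$ be the set of curves with $\max(4|A|^3,27B^2)\le X$. We denote by $\PX$ and $\EX$ the proportion and the mean over $\cE(X)$, and we put
$$
L:=\log\log X,\qquad \Phi(\tau):=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\tau}e^{-x^2/2}\,dx .
$$
Let $r_n(E)$ be the largest integer $r$ for which there is a surjective $G_n$-homomorphism
$$
\Cl(K_n)\longrightarrow E[p^n]^{r}.
$$

\begin{Thm}\label{main}
Let $n\ge1$ and put $\mu:=L/(p^{n-1}(p-1))$. Let $\tau$ be a real number.
\begin{enumerate}
\item For every odd prime $p$,
$$
\limsup_{X\to\infty}\ \PX\bigl(r_n(E)\le\mu+\tau\sqrt{\mu}\bigr)\le\Phi(\tau).
$$
In particular, for each $r$ the curves with $r_n(E)\ge r$ have density one.
\item For $p=3$ and $p=5$,
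$$
\lim_{X\to\infty}\PX\bigl(r_n(E)\le\mu+\tau\sqrt{\mu}\bigr)=\Phi(\tau).
$$
\end{enumerate}
\end{Thm}

We also consider the modules
$$
M_{k,j}:=\Sym^k(E[p])\otimes\mu_p^{\otimes j}\qquad(0\le k\le p-1,\ \ j\in\Z/(p-1)\Z).
$$
When $G_1=\GL_2(\F_p)$, they are absolutely irreducible and form a complete list of the simple $\F_p[G_1]$-modules. We put
\begin{align*}
m_{k,j}(E)&:=\dim_{\F_p}\Hom_{G_1}(\Cl(K_1),M_{k,j}),\\
\rho_{k,j}&:=\frac{\#\{(u,a)\in\F_p^\times\times\{\pm1\}\mid a^ku^{j-1}=1\}}{2(p-1)} .
\end{align*}
The number $\rho_{k,j}$ is always positive, and $\rho_{1,0}=1/(p-1)$.

\begin{Thm}\label{simple}
Let $0\le k\le p-2$, let $j$ be arbitrary, and put $\rho:=\rho_{k,j}$. Then for every real $\tau$,
$$
\limsup_{X\to\infty}\ \PX\bigl(m_{k,j}(E)\le\rho L+\tau\sqrt{\rho L}\bigr)\le\Phi(\tau).
$$
For fixed $r\ge0$ and $\varepsilon>0$ we have $\PX(m_{k,j}(E)\le r)\ll(\log X)^{-\rho+\varepsilon}$.
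\end{Thm}

\begin{Cor}\label{cor}
The proportion of $E\in\cE(X)$ for which $E[p]$ is not a quotient of $\Cl(K_1)$ is $O((\log X)^{-1/(p-1)+\varepsilon})$. Any fixed finite direct sum of modules $M_{k,j}$ with $k\le p-2$ is a quotient of $\Cl(K_1)$ for a set of curves of density one.
\end{Cor}

Let us comment on the restrictions. In Theorem \ref{main} (2), the primes $3$ and $5$ enter only through the theorems of Bhargava and Shankar \cite{BS3,BS5} on the average order of $\Sel_p(E)$. The proof works for any odd $p$ for which this average is bounded; for $p\ge7$ we prove only part (1) unconditionally. Our method gives nothing for the Steinberg modules $M_{p-1,j}$.

The ideal classes come from the primes $\ell$ of multiplicative reduction. At most of them $K_n/\Q$ is ramified enough to absorb the ramification of every class in $H^1(\Q_\ell,E[p^n])$. This is the principle of genus theory, as in the class rank estimate of Roquette and Zassenhaus \cite{RZ}, applied to non-trivial coefficients. Such primes already occur in the upper bound for the multiplicity of $E[p]$ in \cite{PS}. We show by Poitou--Tate duality that they also give a lower bound. The combination of a duality formula with an Erd\H{o}s--Kac theorem was used by Klagsbrun and Lemke Oliver \cite{KL} for Selmer groups of $2$-isogenies.

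In \S 2 we translate the problem into Galois cohomology, and in \S 3 we carry out the local computation. In \S 4 we bound the multiplicities for an individual curve by counts of its bad primes. The distribution of these counts is found in \S 5. The theorems are proved in \S 6, and \S 7 contains examples.

\section{The class group of $K_n$ and Galois cohomology}

Let $M$ be a finite $G_n$-module of $p$-power order. We denote by $S_n(M)$ the group of classes in $H^1(\Q,M)$ whose restriction to the inertia group of every finite prime of $K_n$ is zero.

\begin{Lem}\label{cft}
There is an exact sequence
$$
0\to H^1(G_n,M)\to S_n(M)\to\Hom_{G_n}(\Cl(K_n),M)\to H^2(G_n,M).
$$
\end{Lem}

\begin{proof}
The third term of the inflation-restriction sequence is the group of $G_n$-equivariant homomorphisms $\Gal(K_n^{\rm ab}/K_n)\to M$. The field $K_n$ is totally complex. By class field theory, those homomorphisms which kill all inertia groups are therefore the elements of $\Hom_{G_n}(\Cl(K_n),M)$. Their inverse image in $H^1(\Q,M)$ is $S_n(M)$.
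\end{proof}

We recall Sah's lemma: if $g$ is central in $G_n$ and $g-1$ is an automorphism of $M$, then $H^i(G_n,M)=0$ for all $i$.

\begin{Lem}\label{free}
Assume that $G_n=\GL_2(\Z/p^n\Z)$. Then
$$
r_n(E)=\dim_{\F_p}p^{n-1}S_n(E[p^n]).
$$
\end{Lem}

\begin{proof}
By Lemma \ref{cft} and Sah's lemma for $g=-1$, we have $S_n(E[p^n])\simeq\Hom_{G_n}(\Cl(K_n),E[p^n])$. Let $f_1,\dots,f_r$ be elements of the latter group. By Nakayama's lemma, $(f_i)_i$ maps onto $E[p^n]^r$ if and only if $(p^{n-1}f_i)_i$ maps onto $E[p]^r$. Since $E[p]$ is absolutely irreducible, this happens if and only if the $p^{n-1}f_i$ are linearly independent over $\F_p$.
\end{proof}

For a prime $\ell$ we denote by $I_\ell$ an inertia group of $\Gal(\overline{\Q}/\Q)$ at $\ell$. The subgroup of unramified classes
$$
H^1_{\rm ur}(\Q_\ell,M):=\ker\bigl(H^1(\Q_\ell,M)\to H^1(I_\ell,M)\bigr)
$$
has the same order as $H^0(\Q_\ell,M)$. The quotient of $H^1(\Q_\ell,M)$ by it is the group of Frobenius invariants of $H^1(I_\ell,M)$. Let $M^*$ be the Cartier dual of $M$. For $\ell\ne p$, the unramified subgroups for $M$ and $M^*$ are exact annihilators under local duality (\cite{DDT}, Theorem 2.17).

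We use Poitou--Tate duality in the following form, due to Greenberg and Wiles.

\begin{Lem}[\cite{DDT}, Theorem 2.19]\label{wiles}
For each place $v$ let $\cL_v\subset H^1(\Q_v,M)$ be a subgroup, equal to the unramified subgroup for almost all $v$. Let $H^1_{\cL}(\Q,M)$ be the group of global classes lying in every $\cL_v$, and define $H^1_{\cL^\perp}(\Q,M^*)$ by the annihilators of the $\cL_v$. Then
$$
\frac{\#H^1_{\cL}(\Q,M)}{\#H^1_{\cL^\perp}(\Q,M^*)}
=\frac{\#H^0(\Q,M)}{\#H^0(\Q,M^*)}\prod_{v\le\infty}\frac{\#\cL_v}{\#H^0(\Q_v,M)} .
$$
\end{Lem}

Since $p$ is odd, we always have $\cL_\infty=0$.

\section{The inertia groups at primes of multiplicative reduction}

Let $\Delta$ be the minimal discriminant of $E$. We call a prime $\ell\ne p$ \emph{simple} if $E$ has multiplicative reduction at $\ell$ and $p\nmid\ord_\ell(\Delta)$. We then put $a_\ell:=1$ in the split case and $a_\ell:=-1$ in the non-split case.

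Throughout this section $\ell$ is simple. Let $\psi$ be the unramified character of $\Gal(\overline{\Q}_\ell/\Q_\ell)$ which sends Frobenius to $a_\ell$. The Tate parametrization (\cite{Sil}, Chapter V) gives exact sequences, compatible as $m$ varies,
\begin{equation}\label{tate}
0\to\mu_{p^m}\otimes\psi\to E[p^m]\to(p^{-m}\Z/\Z)\otimes\psi\to0 .
\end{equation}
The group $I_\ell$ acts on $E[p^m]$ through its quotient $I_\ell/I'_\ell\simeq\Z_p(1)$, where $I'_\ell$ has order prime to $p$. Choose $\sigma\in I_\ell$ generating this quotient. The Tate period has valuation $\ord_\ell(\Delta)$, so $\sigma$ acts by a matrix
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ with $u$ a unit. Thus an inertia group of $K_n$ above $\ell$ is topologically generated by $I'_\ell$ and $\sigma^{p^n}$.

Let $M$ be one of the modules $E[p^m]$ or $M_{k,j}$. Every cocycle $c:I_\ell\to M$ vanishes on $I'_\ell$, and evaluation at $\sigma$ gives a Frobenius-equivariant isomorphism
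\begin{equation}\label{coinv}
H^1(I_\ell,M)\simeq\bigl(M/(\sigma-1)M\bigr)(-1).
\end{equation}

\subsection{The restriction to $K_n$}

\begin{Lem}\label{absorb}
Let $M=E[p^n]$, or let $n=1$ and $M=M_{k,j}$ with $k\le p-2$. Then every class in $H^1(\Q_\ell,M)$ vanishes on the inertia groups of $K_n$ above $\ell$.
\end{Lem}

\begin{proof}
It suffices to show that $c(\sigma^{p^n})=0$ for every cocycle $c$. We have
$$
c(\sigma^{p^n})=\sum_{i=0}^{p^n-1}\sigma^ic(\sigma)=\sum_{i=1}^{p^n}\binom{p^n}{i}(\sigma-1)^{i-1}c(\sigma).
$$
On $E[p^n]$ we have $(\sigma-1)^2=0$, and the first two binomial coefficients are divisible by $p^n$ because $p$ is odd. On $M_{k,j}$ the sum is $(\sigma-1)^{p-1}c(\sigma)$. It vanishes because $\sigma$ is unipotent and $\dim M_{k,j}\le p-1$.
\end{proof}

\subsection{The ramified classes}

\begin{Lem}\label{local}
The following assertions hold.
\begin{enumerate}
\item The difference $\dim H^1(\Q_\ell,M_{k,j})-\dim H^0(\Q_\ell,M_{k,j})$ is $1$ if $a_\ell^k\ell^{j-1}\equiv1\pmod p$, and is $0$ otherwise.
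\item If $\ell\equiv a_\ell\pmod{p^n}$, then $\#E(\Q_\ell)[p^m]=p^m$ for $m\le n$.
\item If $\ell\not\equiv a_\ell\pmod{p^n}$, then the map $p^{n-1}:E[p^n]\to E[p]$ sends $H^1(\Q_\ell,E[p^n])$ into $H^1_{\rm ur}(\Q_\ell,E[p])$.
\item The map $H^1(I_\ell,E[p^{n-1}])\to H^1(I_\ell,E[p^n])$ is injective.
\item The image of $E(\Q_\ell)/pE(\Q_\ell)$ under the Kummer map is $H^1_{\rm ur}(\Q_\ell,E[p])$.
\end{enumerate}
Assertions {\rm(4)} and {\rm(5)} also hold at primes $\ell\ne p$ of good reduction.
\end{Lem}

\begin{proof}
Since $k\le p-1$, the element $\sigma$ acts on $M_{k,j}$ with a single Jordan block. By (\ref{tate}) and (\ref{coinv}), $H^1(I_\ell,M_{k,j})$ is a line on which Frobenius acts by $a_\ell^k\ell^{j-1}$. This proves (1).

The inertia invariants of $E[p^m]$ are $\mu_{p^m}\otimes\psi$, on which Frobenius acts by $a_\ell\ell$. This proves (2).

By (\ref{coinv}) we may identify $H^1(I_\ell,E[p^m])$ with $p^{-m}\Z/\Z$, compatibly in $m$, with Frobenius acting by $a_\ell\ell^{-1}$. This gives (4). Under the hypothesis of (3), the Frobenius invariants of $p^{-n}\Z/\Z$ are killed by $p^{n-1}$, and (3) follows.

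The component group at $\ell$ has order prime to $p$, so $E(\Q_\ell^{\rm ur})$ is $p$-divisible. Hence the Kummer image is contained in the unramified subgroup. Both have order $\#E(\Q_\ell)[p]$, which proves (5).

At a good prime the proof of (5) is unchanged, and (4) holds because $I_\ell$ acts trivially.
\end{proof}

\section{The multiplicities for an individual curve}

We introduce three counts:
\begin{align*}
t_{k,j}(E)&:=\#\{\ell\ \text{simple}\mid a_\ell^k\ell^{j-1}\equiv1\ (\mathrm{mod}\ p)\},\\
t_n(E)&:=\#\{\ell\ \text{simple}\mid \ell\equiv a_\ell\ (\mathrm{mod}\ p^n)\},\\
b(E)&:=\#\Sigma .
\end{align*}
Here $\Sigma$ consists of $p$ and the primes of bad reduction which are not simple.

\subsection{The modules $M_{k,j}$}

\begin{Prop}\label{est1}
Assume that $G_1=\GL_2(\F_p)$ and $k\le p-2$. Then
$$
m_{k,j}(E)\ge t_{k,j}(E)-\dim H^0(\R,M_{k,j})-\delta,
$$
where $\delta=0$ if $k\ge1$ and $p-1\nmid k+2j$, and $\delta=2$ otherwise. In particular,
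$$
r_1(E)\ge t_1(E)-1 .
$$
\end{Prop}

\begin{proof}
Put $M:=M_{k,j}$. Let $\cL_\ell$ be all of $H^1(\Q_\ell,M)$ when $\ell$ is simple, and the unramified subgroup at every other prime, including $p$. By Lemma \ref{absorb} we have $H^1_{\cL}(\Q,M)\subset S_1(M)$. Lemmas \ref{wiles} and \ref{local} (1) give
$$
\dim H^1_{\cL}(\Q,M)\ge t_{k,j}(E)-\dim H^0(\R,M)-\dim H^0(\Q,M^*).
$$
By Lemma \ref{cft}, it remains to see that
$$
\dim H^0(\Q,M^*)+\dim H^1(G_1,M)\le\delta .
$$

The first term is at most $1$, and is $0$ for $k\ge1$, since $M^*$ is irreducible. The group $H^1(G_1,M)$ embeds in $H^1(U,M)$, where $U$ is a Sylow $p$-subgroup of $G_1$. As $U$ is cyclic and acts with a single Jordan block, the second term is at most $1$. A scalar $z\in G_1$ acts on $M$ by $z^{k+2j}$, so the second term vanishes by Sah's lemma if $p-1\nmid k+2j$.

The last assertion is the case $(k,j)=(1,0)$.
\end{proof}

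\subsection{The module $E[p^n]$}

\begin{Prop}\label{est2}
Assume that $G_n=\GL_2(\Z/p^n\Z)$. Then
$$
t_n(E)-8b(E)\ \le\ r_n(E)\ \le\ t_n(E)+6b(E)+\dim_{\F_p}\Sel_p(E).
$$
\end{Prop}

\begin{proof}
Let $T$ be the set of primes counted by $t:=t_n(E)$, and put $b:=b(E)$. Since $E(\Q)[p]=0$, the map $H^1(\Q,E[p^m])\to H^1(\Q,E[p^n])$ identifies its source with the $p^m$-torsion of its target for $m\le n$. The Weil pairing identifies $E[p^m]$ with its Cartier dual. Local duality and the local Euler characteristic formula give
\begin{equation}\label{euler}
\#H^1(\Q_\ell,E[p^m])=
\begin{cases}
\#E(\Q_\ell)[p^m]^2&(\ell\ne p),\\
p^{2m}\,\#E(\Q_p)[p^m]^2&(\ell=p).
\end{cases}
\end{equation}
In particular, $\dim H^1(\Q_\ell,E[p])\le6$ for every $\ell$.

We begin with the lower bound. For $0\le m\le n$, let $R_m\subset H^1(\Q,E[p^m])$ be the group of classes unramified outside $T\cup\Sigma$. Let $R'_m\subset R_m$ be the subgroup of classes which are locally zero at all primes of $T\cup\Sigma$. The local conditions defining these two groups are dual to each other. By Lemma \ref{wiles}, Lemma \ref{local} (2), (\ref{euler}) and the equality $\#H^0(\R,E[p^m])=p^m$, we get
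$$
\#R_m=\#R'_m\cdot p^{m(t+1)}\prod_{\ell\in\Sigma}\#E(\Q_\ell)[p^m].
$$
We have $R'_{n-1}\subset R'_n$, and therefore $\#R_n/\#R_{n-1}\ge p^{t+1}$. Lemma \ref{local} (4) shows that $R_{n-1}=R_n[p^{n-1}]$. Thus $\dim p^{n-1}R_n\ge t+1$, and $R_n$ contains a free $\Z/p^n\Z$-module $F$ of rank $t$.

Multiplication by $p$ on $E[p^n]$ is the composite of a surjection onto $E[p^{n-1}]$ with kernel $E[p]$ and an injection with cokernel $E[p]$. Hence
$$
\dim H^1(\Q_\ell,E[p^n])[p]\le\dim H^1(\Q_\ell,E[p])+\dim H^0(\Q_\ell,E[p])\le8 .
$$
So the image of $F$ in $\bigoplus_{\ell\in\Sigma}H^1(\Q_\ell,E[p^n])$ is generated by at most $8b$ elements. By the theory of elementary divisors, the kernel of this map on $F$ contains a free module $F'$ of rank at least $t-8b$.

The classes in $F'$ are unramified outside $T$. By Lemma \ref{absorb} they belong to $S_n(E[p^n])$. The lower bound now follows from Lemma \ref{free}.

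We turn to the upper bound. Regard $V:=p^{n-1}S_n(E[p^n])$ as a subspace of $H^1(\Q,E[p])$. It has dimension $r_n(E)$. Its classes are unramified at the good primes $\ell\ne p$, because $K_n/\Q$ is unramified there. They are unramified at the simple primes outside $T$ by Lemma \ref{local} (3).

Let $V'\subset V$ consist of the classes which are also unramified at the primes of $T$ and locally zero at those of $\Sigma$. Each prime of $T$ imposes at most one condition, so $V'$ has codimension at most $t+6b$. By Lemma \ref{local} (5) we have $V'\subset\Sel_p(E)$.
\end{proof}

\section{The number of simple primes}

Let $\cC$ be a non-empty subset of $(\Z/p^n\Z)^\times\times\{\pm1\}$, and put
$$
\rho:=\frac{\#\cC}{2p^{n-1}(p-1)},\qquad
t_{\cC}(E):=\#\{\ell\ \text{simple}\mid(\ell,a_\ell)\in\cC\}.
$$
The aim of this section is the following proposition.

\begin{Prop}\label{EK}
As $X\to\infty$, the following assertions hold.
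\begin{enumerate}
\item $\PX\bigl(t_{\cC}(E)\le\rho L+\tau\sqrt{\rho L}\bigr)\to\Phi(\tau)$ for every real $\tau$.
\item $\PX(t_{\cC}(E)\le r)\ll(\log X)^{-\rho+\varepsilon}$ for fixed $r\ge0$ and $\varepsilon>0$.
\item $\EX(b(E))=O(1)$.
\end{enumerate}
\end{Prop}

\subsection{The local densities}

Put $D:=4A^3+27B^2$, and let $\ell>p$ be a prime, so that $\ell\ge5$. If $\ord_\ell(D)=1$, then $\ell\nmid A$ and $\ell$ is simple.

The solutions of $D\equiv0\pmod\ell$ other than $(0,0)$ are $(A,B)\equiv(-3s^2,2s^3)$ with $s\in\F_\ell^\times$. The reduction is then $y^2=(x-s)^2(x+2s)$, and it is split exactly when $3s$ is a square. Among the $\ell^2$ lifts of such a solution modulo $\ell^2$, exactly $\ell$ satisfy $\ell^2\mid D$. Hence, for each $a\in\{\pm1\}$, the conditions $\ord_\ell(D)=1$ and $a_\ell=a$ define a subset of $(\Z/\ell^2\Z)^2$ of density $(\ell-1)^2/(2\ell^3)$. The conditions $\ell\mid D$ and $\ell^2\mid D$ have density $1/\ell$ and at most $2/\ell^2$ respectively.

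Let $\xi_\ell(E)$ be $1$ if $\ord_\ell(D)=1$ and $(\ell,a_\ell)\in\cC$, and $0$ otherwise. We put
$$
\pi_\ell:=\#\{a\mid(\ell,a)\in\cC\}\cdot\frac{(\ell-1)^2}{2\ell^3(1-\ell^{-10})}.
$$

\begin{Lem}\label{indep}
For every squarefree integer $d$ whose prime factors exceed $p$,
$$
\EX\Bigl(\prod_{\ell\mid d}\xi_\ell\Bigr)=\prod_{\ell\mid d}\pi_\ell+O(d^4X^{-1/3}).
$$
\end{Lem}

\begin{proof}
The inequalities defining $\cE(X)$ describe a rectangle with sides $\asymp X^{1/3}$ and $\asymp X^{1/2}$. Let $\mathcal{A}\asymp X^{5/6}$ be its area. It contains $O(X^{1/6})$ integral points with $D=0$.

Fix a class modulo $d^2$ with $A$ prime to $d$, and let $e$ be a positive integer. If $e$ is not prime to $d$, no pair in the class satisfies $e^4\mid A$. If $e$ is prime to $d$, the number of pairs in the class and in the rectangle with $e^4\mid A$ and $e^6\mid B$ is
$$
\mathcal{A}d^{-4}e^{-10}+O(X^{1/2}e^{-4}+1).
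$$
For a non-zero pair only $e\le X^{1/12}$ can occur. By M\"obius inversion, the class contains
$$
\mathcal{A}d^{-4}\prod_{q\nmid d}(1-q^{-10})+O(X^{1/2})
$$
members of $\cE(X)$. We sum over the relevant classes, of which there are at most $d^4$, and divide by the same formula for $d=1$.
\end{proof}

\subsection{The global count}

\begin{proof}[Proof of Proposition \ref{EK}]
Put $Y:=X^{1/L^2}$ and
$$
u(E):=\sum_{p<\ell\le Y}\xi_\ell(E),\qquad \lambda:=\sum_{p<\ell\le Y}\pi_\ell .
$$
Mertens' theorem for arithmetic progressions gives $\lambda=\rho L+O(\log L)$.

For $p<\ell\le X^{1/6}$, both sides of the rectangle are $\gg\ell^2$. Therefore
$$
\PX(\ell\mid D)\ll\ell^{-1},\qquad\PX(\ell^2\mid D)\ll\ell^{-2}.
$$
Since $0<|D|\le2X$, the integer $D$ has $O(1)$ prime factors larger than $X^{1/6}$. A bad prime $\ell>p$ which is not simple satisfies $\ell^2\mid D$, and (3) follows.

A prime counted by $t_{\cC}$ but not by $u$ is at most $p$, or satisfies $\ell^2\mid D$, or is a divisor of $D$ larger than $Y$. Hence
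\begin{equation}\label{trunc}
u\le t_{\cC},\qquad\EX(t_{\cC}-u)=O(\log L).
\end{equation}

We prove (1) by the method of moments (cf.\ \cite{Bi}, \S 30). Let $\tilde u$ be a sum of independent Bernoulli variables with means $\pi_\ell$ for $p<\ell\le Y$. Its variance is $\lambda+O(1)$ and its summands are bounded. So the moments of $(\tilde u-\lambda)/\sqrt\lambda$ converge to those of the standard normal law. For fixed $h$, expanding the power and applying Lemma \ref{indep} shows that the $h$-th moments of $u-\lambda$ and $\tilde u-\lambda$ differ by
$$
O\bigl((Y+\lambda)^hY^{4h}X^{-1/3}\bigr)=o(1).
$$
Thus $(u-\lambda)/\sqrt\lambda$ converges in distribution to the standard normal law. Since $\log L=o(\sqrt L)$, assertion (1) follows from (\ref{trunc}) and Markov's inequality.

For (2), fix $0<w<1$, and let $J$ be the least even integer exceeding $L^{3/2}$. By Taylor's formula,
$$
(1-w)^u\le\sum_{i=0}^{J}(-w)^i\binom ui .
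$$
Let $e_i$ be the $i$-th elementary symmetric function of the $\pi_\ell$ with $p<\ell\le Y$. Then $e_i\le\lambda^i/i!$, and Lemma \ref{indep} gives $\EX\binom ui=e_i+O(Y^{5i}X^{-1/3})$. As $Y^{5J}=X^{o(1)}$, we obtain
\begin{align*}
\EX\bigl((1-w)^u\bigr)&\le\prod_{p<\ell\le Y}(1-w\pi_\ell)+\sum_{i>J}\frac{\lambda^i}{i!}+O(X^{-1/4})\\
&\le e^{-w\lambda}+O(e^{-J})=(\log X)^{-w\rho+o(1)}.
\end{align*}
If $t_{\cC}\le r$, then $(1-w)^u\ge(1-w)^r$. Taking $w$ close to $1$ proves (2).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{simple}}

We use two results on the family $\cE(X)$.

First, Jones \cite{Jo} proved that all but a proportion $O(X^{-\eta})$ of its members are Serre curves, for some $\eta>0$. A Serre curve satisfies $G_n=\GL_2(\Z/p^n\Z)$ for every odd $p$ and every $n$. The remaining curves do not affect any of our assertions, and we discard them.

Secondly, Bhargava and Shankar proved that $\EX(\#\Sel_p(E))$ tends to $4$ for $p=3$ \cite{BS3} and to $6$ for $p=5$ \cite{BS5}.

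\begin{proof}[Proof of Theorem \ref{main}]
Take $\cC=\{(1,1),(-1,-1)\}$. Then $t_{\cC}=t_n$ and $\rho L=\mu$. By Proposition \ref{EK}, the variable $(t_n-\mu)/\sqrt\mu$ converges in distribution to the standard normal law, and $b/\sqrt\mu$ converges to $0$ in probability. The lower bound in Proposition \ref{est2} therefore gives the inequality in (1). Since $\mu+\tau\sqrt\mu\to\infty$ for each $\tau$, letting $\tau\to-\infty$ gives the assertion on the density.

For $p=3$ and $5$, the variable $\dim\Sel_p(E)/\sqrt\mu$ also converges to $0$ in probability. By the two bounds in Proposition \ref{est2}, so does $(r_n-t_n)/\sqrt\mu$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Take $n=1$ and $\cC=\{(u,a)\mid a^ku^{j-1}=1\}$. Then $t_{\cC}=t_{k,j}$ and $\rho=\rho_{k,j}$. Proposition \ref{est1} gives $m_{k,j}\ge t_{k,j}-p-1$. Both assertions now follow from Proposition \ref{EK}.
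\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The modules $M_{k,j}$ are absolutely irreducible and pairwise non-isomorphic. Hence $\bigoplus_{k,j}M_{k,j}^{\,m_{k,j}(E)}$ is a quotient of $\Cl(K_1)$, and we apply Theorem \ref{simple}.
\end{proof}

\section{Examples}

Proposition \ref{est1} needs no information on rational points or on the Tate--Shafarevich group, so it is easily applied to a given curve.

\subsection{A fixed prime $p$}

Let $m$ be a product of $s\ge2$ distinct primes congruent to $1$ modulo $p$, and let $E$ be the curve
$$
y^2+xy=x^3+m .
$$
We have $c_4=1$ and $\Delta=-m(1+432m)$, so $E$ is semistable. Every prime $\ell\mid m$ is simple with $a_\ell=1$.

For $p\ge11$, Mazur's theorem on semistable curves (\cite{Ma}, Theorem 4) gives $G_1=\GL_2(\F_p)$. The same holds for $p=3$ and $5$. Indeed, the Frobenius element at $2$ has characteristic polynomial $x^2+x+2$, which is irreducible modulo $3$ and modulo $5$. The determinant is surjective, and an irreducible subgroup of $\GL_2(\F_p)$ of order divisible by $p$ contains $\mathrm{SL}_2(\F_p)$ (\cite{Se}, Proposition 15).

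For these primes $p$, Proposition \ref{est1} yields $m_{1,j}(E)\ge s-1$ for every $j$. Thus $E[p]^{s-1}$ is a quotient of $\Cl(K_1)$, and $p^{2(p-1)(s-1)}$ divides the class number of $K_1$. For example:
$$
\begin{array}{c|c|c}
p&m&\text{a divisor of }\#\Cl(K_1)\\ \hline
3&7\cdot13&3^{4}\\
3&7\cdot13\cdot19&3^{8}\\
5&11\cdot31&5^{8}\\
11&23\cdot67&11^{20}
\end{array}
$$

\subsection{A fixed curve $E$}

Let $E$ be any elliptic curve over $\Q$ with $s\ge2$ primes of multiplicative reduction. It has no complex multiplication, so $G_1=\GL_2(\F_p)$ for all large $p$ by Serre's open image theorem \cite{Se}. For large $p$ all $s$ primes are simple.

If $k$ is even, then $t_{k,1}(E)=s$ and $\dim H^0(\R,M_{k,1})=k/2$. Proposition \ref{est1} shows that, for every sufficiently large $p$,
$$
m_{k,1}(E)\ge s-\frac k2\qquad(k=2,4,\dots,2s-2).
$$
In particular, $\Sym^2(E[p])\otimes\mu_p$ is a quotient of the class group of $\Q(E[p])$ for all but finitely many $p$, whatever the rank of $E(\Q)$ may be.

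\end{document}
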